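\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Symmetric products of surfaces\\ and their stable classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $G$-symmetric products $SP_G(M)=M^m/G$ of open
surfaces up to stable homeomorphism. More precisely, for every
$G\subset S_m$, every $r\geq 0$ and all open surfaces $M,N$,
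orientable or not, of finite or infinite type, we decide when
$SP_G(M)\times\R^r$ and $SP_G(N)\times\R^r$ are homeomorphic. Let $R$
be the subgroup generated by the transpositions of $G$. For $r\geq1$
there are three possibilities. If $|G|$ is odd, only the homotopy type
and the orientability of $M$ are remembered. If $|G|$ is even and
$[G:R]$ is odd, exactly the genus, the orientability class and the
number of ends are remembered. If $[G:R]$ is even, the surface is
determined, as it always is for $r=0$. The homeomorphisms come from
the Cayley transform of a tournament matrix, and the obstructions from
twisted intersection forms.
\end{abstract}

\section{Introduction}

The sphere with three punctures and the torus with one puncture are
familiar examples of distinct surfaces which become homeomorphic after
multiplication by $\R$. Their Cartesian powers behave in the same way,
but their symmetric powers do not. In this paper we find out what
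happens for all the intermediate quotients, and for all surfaces.

An {\bf open surface} is a connected, non-compact, second countable
$2$-manifold without boundary. The group $H_1(M;\Z)$ of such a surface
is free abelian, and we denote its rank by $s(M)$. The surface is of
{\bf finite type} if $s(M)<\infty$. The rank, the genus and the number
of ends are regarded as elements of $\{0,1,2,\ldots,\infty\}$, so
infinite cardinals are not distinguished. For a subgroup
$G\subset S_m$, the {\bf $G$-symmetric product} of $M$ is
$SP_G(M)=M^m/G$. For $G=S_m$ we write $SP^m(M)$.

The homotopy type of $SP_G(M)$ depends only on $G$ and $s(M)$.
Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c \cite{BGZ} asked how much
more is seen by the topological type. For the orientable surfaces
$M_{g,k}$ of genus $g$ with $k\geq1$ punctures they proved, by a
signature computation, that $SP^m(M_{g,k})\not\cong SP^m(M_{g',k'})$
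if $2g+k=2g'+k'$, $g\neq g'$ and $\max\{g,g'\}\geq m/2$. Gugnin
\cite{Gug} removed the last condition. He used the class $w_2$, so
for $m\geq2$ his result is stable: the two spaces remain different
after multiplication by any $\R^r$. Chernykh and Gugnin \cite{CG}
recently showed that $SP^m$ distinguishes all surfaces of finite type,
including the non-orientable ones, and raised the problem of infinite
type. These results suggest the following.

\medskip\noindent
{\bf Questions:}
\begin{enumerate}
\item[(A)] Does Gugnin's stable theorem extend to surfaces of infinite
type, or to other permutation groups?
\item[(B)] What is a complete system of invariants for the spaces
$SP_G(M)\times\R^r$?
\end{enumerate}

Both parts of (A) have a negative answer in general. Our main theorem
answers (B) for each group $G$, with no restriction on the surfaces.

\begin{theo}\label{main}
Let $G\subset S_m$, and let $R$ be the subgroup generated by the
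transpositions which belong to $G$. Let $M,N$ be open surfaces and
$r\geq0$. The following condition is necessary and sufficient for
$SP_G(M)\times\R^r\cong SP_G(N)\times\R^r$.
\begin{enumerate}
\item[{\rm (a)}] If $r\geq1$ and $|G|$ is odd: $s(M)=s(N)$, and the
surfaces are both orientable or both non-orientable.
\item[{\rm (b)}] If $r\geq1$, $|G|$ is even and $[G:R]$ is odd: $M$
and $N$ have the same genus, the same orientability class and the same
number of ends.
\item[{\rm (c)}] If $[G:R]$ is even, or if $r=0$: $M\cong N$.
\end{enumerate}
\end{theo}

\begin{cor}\label{examples}
\begin{enumerate}
\item[{\rm (i)}] For $m\geq2$, all planar surfaces $M$ of infinite
type have homeomorphic products $SP^m(M)\times\R$. Among them are
$\C\setminus\Z$ and the complement of a Cantor set in $S^2$.
\item[{\rm (ii)}] Let $G$ be generated by an $m$-cycle, and let
$2g+k=2g'+k'$, $g\neq g'$, $k,k'\geq 1$. Then
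$SP_G(M_{g,k})\times\R\cong SP_G(M_{g',k'})\times\R$ if and only if
$m$ is odd.
\item[{\rm (iii)}] If $G$ is the alternating group $A_m$, $m\geq4$,
then for each $r$ the space $SP_G(M)\times\R^r$ determines the open
surface $M$.
\end{enumerate}
\end{cor}

One may also let the group vary. Unless the surface is small, no
further coincidences appear.

\begin{theo}\label{group}
Let $G\subset S_m$, $G'\subset S_{m'}$, and let $M,N$ be open surfaces
with $s(M)>m$. If $SP_G(M)\times\R^r\cong SP_{G'}(N)\times\R^{r'}$,
then $m=m'$, $r=r'$, and $G$ is conjugate to $G'$ in $S_m$.
\end{theo}

The bound is sharp, since evaluation of monic polynomials at the
points $1,\ldots,m$ identifies $SP^m(\C\setminus\{1,\ldots,m\})$ with
$(\C^*)^m$. We do not list the coincidences between different groups
which occur for $s(M)\leq m$.

The homeomorphisms in (a) and (b) are explicit. A permutation group
of odd order preserves a tournament (compare \cite{Moon}), and the
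tournament tells us how $m$ points can share a single extra coordinate
in order to undo a half-twist of the surface. In the opposite
direction, a transposition in $G$ reveals the mod $2$ intersection
form of $M$ through $w_2$. This idea is Gugnin's. An involution in
$G/R$ reveals twisted intersection forms, from which we reconstruct
the space of ends. A result in a similar spirit, with the Goldman
bracket in place of these forms, is in \cite{DGN}. Finally, the case
$r=0$, which for $G=S_m$ is the problem raised in \cite{CG}, is reduced
to the case of even index by passing to a wreath product, a device
taken from \cite{BGZ}.

We recall two known theorems. A surface belongs to one of four {\em
orientability classes}. It is orientable, or infinitely non-orientable
(no compact set has orientable complement), or else it is even or odd,
according to the parity of the number of crosscaps in its large
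compact subsurfaces. An end is {\em planar} ({\em orientable}) if it
has a planar (orientable) neighbourhood.

\begin{theo}{\rm (Ker\'ekj\'art\'o, Richards \cite{Ric})}\label{KR}
Two open surfaces are homeomorphic if and only if they have the same
genus and orientability class, and some homeomorphism of their spaces
of ends matches the planar ends and matches the orientable ends.
\end{theo}

\begin{theo}{\rm (Ong \cite{Ong}; Kallel and Salvatore
\cite[Section 1]{KS})}\label{skeleton}
Let $\Gamma$ be a wedge of $s$ circles, regarded as the $1$-skeleton of
the torus $T^s$. Addition of points is a homotopy equivalence from
$SP^b(\Gamma)$ to the $b$-skeleton of $T^s$.
\end{theo}

By passing to direct limits, Theorem~\ref{skeleton} holds also for
$s=\infty$.

\medskip
The following notation is used throughout. The orbits of $R$ on
$\{1,\ldots,m\}$ are called {\em blocks}, and their sizes are
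$b_1,\ldots,b_n$. The group $R$ is the product of the full symmetric
groups of the blocks, and $Q:=G/R$ permutes the blocks faithfully.
Hence
\begin{equation}\label{Y}
SP_G(M)=Y(M)/Q,\qquad Y(M):=SP^{b_1}(M)\times\cdots\times SP^{b_n}(M),
\end{equation}
where $Q$ permutes the factors. A conformal structure on $M$ makes
$Y(M)$ a smooth manifold, which is orientable if and only if $M$ is.

\subsection{Flips and tournaments}

Let $x:M\to[0,1]$ be a continuous function. Suppose that the closure
of $x^{-1}(0,1)$ is a locally finite union of disjoint closed {\em
strips} $\Sigma_l=[0,1]\times\R$, with coordinates $(x,y)$. Put
$M_-=x^{-1}(0)$ and $M_+=x^{-1}(1)$. To {\em twist} a strip means to
cut $M$ along its side $\{1\}\times\R$ and to glue back by
$y\mapsto-y$. The surface $M'$ obtained by twisting all the strips is
called a {\em flip} of $M$. A flip with two strips is the analogue for
surfaces of Whitney's operation on graphs \cite{Whi}.

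The next lemma extends a Cayley transform from the open cube to the
closed cube.

\begin{lema}\label{cayley}
Let $T$ be a skew-symmetric matrix, indexed by $0,\ldots,m$, whose
off-diagonal entries are $\pm1$. For $x\in[0,1]^m$ put
\[
X={\rm diag}(\tfrac12,x_1,\ldots,x_m),\qquad C=I-X,\qquad L=C^2+XTX .
\]
Then $L$ is invertible and $\Theta(x):=2CL^{-1}C-I$ is orthogonal.
Moreover $\Theta(0)=I$, and
\begin{equation}\label{faces}
\Theta(x)e_j=e_j \ \mbox{ if } x_j=0,\qquad
\Theta(x)e_j=-e_j \ \mbox{ if } x_j=1 .
\end{equation}
If $x_j=0$, then $\Theta(x)$ acts on $e_j^\perp$ by the same formula
with the index $j$ deleted.
\end{lema}

\pf{}
Principal submatrices of $T$ of even size are invertible \cite{MB},
because their squares are congruent to $I$ modulo $2$. Suppose that
$Lv=0$. Then $|Cv|^2=\langle Lv,v\rangle=0$, so $v$ is supported on
$J=\{j\mid x_j=1\}$. Thus $Xv=v$ and $XTv=0$, which implies that $Tv$
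vanishes on $J\cup\{0\}$. One of the sets $J$, $J\cup\{0\}$ has even
size, so $v=0$.

Since $L+L^t=2C^2$, the matrix $D=2CL^{-1}C$ satisfies $D^tD=D+D^t$.
This says that $\Theta=D-I$ is orthogonal. If $x_j=1$ then $Ce_j=0$.
If $x_j=0$ then the $j$-th rows and columns of $C$ and $L$ are those of
$I$. The remaining assertions follow.
\eop

Given a family of strips, let $SP^b_0(M)\subset SP^b(M)$ be the open
set of divisors which have at most one point, counted with
multiplicity, in each strip. Put $Y_0(M)=\prod_i SP_0^{b_i}(M)$.

\begin{prop}\label{flip}
Let $M'$ be a flip of $M$.
\begin{enumerate}
\item[{\rm (a)}] If $|G|$ is odd, there is a $G$-equivariant
homeomorphism $M^m\times\R\to (M')^m\times\R$.
\item[{\rm (b)}] If $|Q|$ is odd and there are two strips, there is a
$Q$-equivariant homeomorphism $Y_0(M)\times\R\to Y_0(M')\times\R$. It
moves only points which lie in the strips and keeps each of them in its
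strip. It is the identity when all the points lie in $M_-$.
\end{enumerate}
\end{prop}

\pf{}
In both cases $|Q|$ is odd, so no element of $Q$ interchanges two
blocks. Therefore the edges of the complete graph on the blocks can be
oriented $Q$-invariantly. For $j,k$ in different blocks put
$T_{jk}=\pm1$ according to this orientation. For $j<k$ in the same
block, and for $j=0<k$, put $T_{jk}=-T_{kj}=1$. Each element of $Q$ has
a representative in $G$ which is increasing on every block, and this
representative preserves $T$.

Given $(p_1,\ldots,p_m;y_0)\in M^m\times\R$, put $x_j=x(p_j)$. Let
$y_j$ be the second coordinate of $p_j$ if this point lies in a strip,
and $y_j=0$ otherwise. Let
\[
(y_0',\ldots,y_m')^t=\Theta(x_1,\ldots,x_m)\,(y_0,\ldots,y_m)^t .
\]
Define $\Phi:M^m\times\R\to(M')^m\times\R$ by replacing $y_0$ by
$y_0'$, replacing each $p_j$ which lies in a strip by the point
$(x_j,y_j')$ of that strip, and keeping the points of $M_\pm$.

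Suppose that $p_j$ lies on a side of a strip. By (\ref{faces}) and
orthogonality, $y_j$ has no influence on the other coordinates, and
$y_j'=y_j$ or $y_j'=-y_j$ according as $x_j=0$ or $x_j=1$. This is
exactly the gluing rule of $M'$. So $\Phi$ is well defined, and it is
continuous on each member of a locally finite closed cover. Its inverse
is obtained in the same way from $\Theta^{-1}$. It commutes with all
permutations which preserve $T$. In case (a) the blocks are singletons
and $G$ preserves $T$, so (a) is proved.

For (b), define a continuous function $\omega$ on $M\setminus M_-$ by
$\omega=x$ on $\Sigma_1\cup M_+$ and $\omega=2-x$ on $\Sigma_2$. Call
an $m$-tuple lying over $Y_0(M)$ {\em sorted} if, in each block, its
entries outside $M_-$ appear in non-decreasing order of $\omega$. The
sorted tuples form a closed subset of the preimage of $Y_0(M)$ and they
map onto $Y_0(M)$. Hence they map onto it by a quotient map.

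Two sorted tuples over the same point can differ only in the positions
of the entries in $M_-$ and in the order of the entries in $M_+$. Here
we use that a block has at most one point in each strip. Delete the
entries in $M_-$, as Lemma~\ref{cayley} allows. The two tuples then
give the same matrix $T$ and the same vector $x$, and the points with
$0<x<1$ occupy the same places. So $\Phi$ has the same effect on both.
It follows that $\Phi$, and likewise $\Phi^{-1}$, descends to
$Y_0\times\R$. The chosen representatives of $Q$ preserve $T$ and take
sorted tuples to sorted tuples, so the resulting homeomorphism is
equivariant.
\eop

The passage from $Y$ to $Y_0$ costs nothing. We say that a family of
strips is {\em collared} if the strips have disjoint closed
neighbourhoods $\widehat\Sigma_l$, forming a locally finite family,
such that each pair $(\widehat\Sigma_l,\Sigma_l)$ is homeomorphic to
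$(\{|{\rm Im}\,z|\leq2\},\{|{\rm Im}\,z|\leq1\})$.

\begin{lema}\label{heat}
For a collared family of strips, $SP^b_0(M)\cong SP^b(M)$.
Consequently $Y_0(M)$ and $Y(M)$ are $Q$-equivariantly homeomorphic.
\end{lema}

\pf{}
It suffices to treat one strip $\Sigma$, by a homeomorphism which moves
only points of ${\rm int}\,\widehat\Sigma$ and keeps them there. The
composite of these homeomorphisms over all strips is then locally a
finite composite.

Identify $SP^j(\C)$, $j\geq2$, with the space of monic polynomials
$\psi$ of degree $j$, and consider the flow
$\varphi_\tau=\exp(-\tau\,d^2/dz^2)$. Let $\nu(\psi)$ be the maximum of
$|{\rm Im}\,z|$ over the roots. It is a classical fact \cite{dB} that
$\nu$ does not increase along the flow. Indeed, $\psi'/\psi$ is not
real where $|{\rm Im}\,z|>\nu(\psi)$, so
$\nu(\psi+c\psi')\leq\nu(\psi)$ for real $c$, and for $\tau\geq0$ the
operator $\varphi_\tau$ is a limit of products of operators
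$1+c\,d/dz$. The flow adds $2j(j-1)\tau$ to the sum of the squares of
the roots. Hence all its orbits are lines, and $\nu\to\infty$ as
$\tau\to-\infty$.

Let $\mu=|{\rm Im}\,z|$ on $\widehat\Sigma$ and $\mu=2$ elsewhere on
$M$. For a divisor $D$, let $\mu_1\leq\cdots\leq\mu_b$ be the values
of $\mu$ at its points, and put $\mu_{b+1}=2$. The open sets
$\Omega_j=\{\mu_{j+1}>1\}$ satisfy $\Omega_1=SP^b_0(M)$ and
$\Omega_b=SP^b(M)$. We show that $\Omega_{j-1}\cong\Omega_j$ for
$2\leq j\leq b$. On $\Omega_j$ put
\[
\rho=\min\Big\{1,\ \frac{2\max\{\mu_j-1,0\}}{\mu_{j+1}-1}\Big\},
\]
so that $\Omega_{j-1}=\{\rho>0\}$. On the closure of $\{\rho<1\}$ we
have $\mu_j<\mu_{j+1}$. There $D$ splits continuously as $D_0+D_1$,
where $D_0\in SP^j(\C)$ consists of the $j$ points with smallest $\mu$.
Define a continuous map $\Psi:\Omega_{j-1}\to\Omega_j$ by
\[
\Psi(D)=\varphi_{1/\rho-1}(D_0)+D_1 \ \mbox{ if }\rho<1,\qquad
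\Psi(D)=D\ \mbox{ if }\rho=1 .
\]
Fix $D_1$ and a flow line of $D_0$, with parameter $\tau$. On this line
$\{\rho<1\}$ is empty or a ray $(\tau_0,\infty)$. On the ray $\rho$ is
non-increasing, and it tends to $1$ at $\tau_0$. Therefore
$\tau\mapsto\tau+1/\rho-1$ maps $\{0<\rho<1\}$ bijectively onto the
ray. Thus $\Psi$ is a continuous bijection of manifolds, and a
homeomorphism by invariance of domain.
\eop

\subsection{Stably homeomorphic symmetric products}

An open surface can be built from a disc by successively gluing, along
one boundary circle, a pair of pants, a two-holed torus or a two-holed
projective plane, with collars added to the other boundary circles
(see \cite{Ric}). The pattern of these gluings determines the surface,
and the same pattern is realized by boundary connected sums. So we can
write
\begin{equation}\label{model}
M=\bigcup_k{\rm int}\,F_k,\qquad F_k=F_{k-1}\,\natural\,W_k,
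\end{equation}
where the sequence is finite or infinite, $F_0$ is a disc, and $W_k$ is
an annulus, a one-holed torus or a M\"obius band. Let $a,h,c$ be the
numbers of summands of these three kinds. The intersection form on
$H_1(M;\F_2)$, called simply the {\em form of $M$}, is
\begin{equation}\label{form}
a\langle0\rangle\perp h\,\mathbb{H}\perp c\langle1\rangle,
\end{equation}
where $\mathbb{H}$ is the hyperbolic plane. We denote by $M^{\rm st}$
the surface with the same summands, all of them attached to the
boundary component which comes from $\partial F_0$.

\begin{lema}\label{equiv}
The following are equivalent: {\rm (i)} the forms of $M$ and $N$ are
isometric; {\rm (ii)} $M$ and $N$ have the same genus, orientability
class and number of ends; {\rm (iii)} $M^{\rm st}\cong N^{\rm st}$. If
$M$ has finite type or one end, they are equivalent to $M\cong N$.
\end{lema}

\pf{}
The number of ends is $a+1$, and $a$ is the dimension of the radical
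of (\ref{form}). The genus $h+c/2$ is half the rank. The number $c$ is
finite if and only if there is a vector $w$ with $w\cdot v=v\cdot v$
for all $v$, and then $c\equiv w\cdot w$ modulo $2$. It is zero if and
only if the form is alternating. So (i) implies (ii).

The space of ends of $M^{\rm st}$ consists of $a$ isolated planar ends
and one more end, which is their limit if $a=\infty$. This last end is
planar if and only if the genus is finite, and orientable if and only
if $c$ is finite. So (ii) implies (iii) by Theorem~\ref{KR}. Since $M$
and $M^{\rm st}$ have the same form, (iii) implies (i). The last
assertion follows from Theorem~\ref{KR}.
\eop

\begin{prop}\label{standard}
If $|Q|$ is odd, then $SP_G(M)\times\R\cong SP_G(M^{\rm st})\times\R$.
Hence the topological type of $SP_G(M)\times\R$ depends only on the
form of $M$.
\end{prop}

\pf{}
In each annular summand $W_k=S^1\times[0,1]$ choose a sector
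$I_k\times[0,1]$. We may arrange (\ref{model}) so that $W_k$ is
attached to $F_{k-1}$ along an arc of $S^1\times\{0\}$ far from this
sector, and so that every summand is attached along an arc of
$\partial F_0$ or of some $I_k\times\{1\}$. This is possible because
each boundary component, at each stage, contains a free arc of one of
these sets.

Take two thin radial strips in $W_k$, adjacent to the two sides of the
sector. They define a flip whose positive part consists of the sector
and of everything attached to it, directly or indirectly. Its negative
part contains ${\rm int}\,F_{k-1}$. After this flip $W_k$ is again an
annulus, but $I_k\times\{1\}$ has become part of the circle along which
$W_k$ is attached. Performing all these flips therefore turns $M$ into
$M^{\rm st}$.

All the strips together form a collared family, and we use it to define
$Y_0$. The homeomorphism of Proposition~\ref{flip}(b) for the flip in
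$W_k$ restricts to this smaller set $Y_0\times\R$. Compose these
homeomorphisms in the order of $k$, and consider the configurations
contained in ${\rm int}\,F_l$. The steps with $k\leq l$ map them onto
the corresponding set for the flipped surface, and the steps with $k>l$
are the identity on that set. So the infinite composite is a
$Q$-equivariant homeomorphism
$Y_0(M)\times\R\to Y_0(M^{\rm st})\times\R$. Now apply Lemma~\ref{heat}
and divide by $Q$.
\eop

\begin{prop}\label{odd}
If $|G|$ is odd, the topological type of $SP_G(M)\times\R$ depends only
on $s(M)$ and on whether $M$ is orientable.
\end{prop}

\pf{}
By Proposition~\ref{standard} the type depends only on $(a,h,c)$. We
write $\sim$ between triples which give the same type.

Let $1\leq k\leq\infty$ and remove from $\C$ the first $k$ positive
integers. By adding a discrete set of punctures, handles and crosscaps
in the region ${\rm Im}\,z<-1$, we can add to the form of this surface
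any orthogonal summand of the type (\ref{form}). The complementary
summand has a basis of disjoint circles $\gamma_j$, where $\gamma_j$
surrounds $1,\ldots,j$. Thicken the components of the punctured real
axis, from left to right, to disjoint strips
$\Sigma_0,\Sigma_1,\ldots$. Together they define a flip. The circle
$\gamma_j$ crosses $\Sigma_0$ and $\Sigma_j$ once and misses the other
strips.

Twisting a strip reverses the order of the strands which cross it. So
it changes $\gamma_i\cdot\gamma_j$ by one exactly when both circles
cross the strip. This gives the following table.
\[
\begin{array}{l|c|l}
\mbox{twisted strips} & \gamma_i\cdot\gamma_j & \mbox{form}\\ \hline
\mbox{none} & 0 & k\langle0\rangle\\
\mbox{all} & 1+\delta_{ij} & (k/2)\,\mathbb{H}\quad
(k\mbox{ even or }\infty)\\
\Sigma_0\mbox{ only} & 1 & \langle1\rangle\perp(k-1)\langle0\rangle\\
\mbox{all but }\Sigma_0 & \delta_{ij} & k\langle1\rangle
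\end{array}
\]
The first two surfaces differ by a flip, and so do the last two. By
Proposition~\ref{flip}(a), $(a,h,c)\sim(a+2h,0,c)$, and for $c\geq1$
also $(a+2h,0,c)\sim(a+2h+c-1,0,1)$. Since $s(M)=a+2h+c$, the
proposition follows.
\eop

\subsection{Twisted intersection forms and the space of ends}

We turn to the invariants. Put $H=H_1(M;\Z)=H_1(SP^b(M);\Z)$. Let $\cO$
be a local domain of characteristic $2$, possibly a field. With such
coefficients orientations play no role. A character $\chi:H\to\cO^*$
defines a local system on each $SP^b(M)$, and there is an intersection
pairing
\[
\lambda:H_b(SP^b(M);\chi)\times H_b(SP^b(M);\chi^{-1})\to\cO .
\]
By its {\em radical} we mean the kernel in the first variable. We call
$\chi$ {\em regular} if it is non-trivial modulo the maximal ideal.

\begin{lema}\label{wedge}
Let $\chi$ be regular. Then $P=H_1(M;\chi)$ is free of rank $s(M)-1$,
and the twisted chain complex of $SP^b(M)$ is homotopy equivalent to
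the module $\Lambda^bP$ placed in degree $b$. Moreover
\begin{equation}\label{det}
\lambda(z_1\wedge\cdots\wedge z_b,\ z_1'\wedge\cdots\wedge z_b')
=\det\big(\lambda(z_i,z_j')\big).
\end{equation}
\end{lema}

\pf{}
Replace $M$ by a wedge of circles, with twisted chain complex
$\partial:C_1\to\cO$. By regularity $\partial$ sends some basis element
to a unit, so $C_1=P\oplus\cO$ with $P$ free. By
Theorem~\ref{skeleton}, $SP^b(M)$ has the truncated Koszul complex
$\Lambda^{\leq b}C_1$ as a chain model. This is the sum of
$\Lambda^bP$ and a contractible complex. The class
$z_1\wedge\cdots\wedge z_b$ is the image of
$z_1\times\cdots\times z_b$ under $M^b\to SP^b(M)$.

Represent all $z_i,z_j'$ by cycles in general position. The images of
the two product cycles meet in the divisors $p_1+\cdots+p_b$ with
$p_i\in z_i\cap z'_{\sigma(i)}$ for some $\sigma\in S_b$. The points
$p_i$ are distinct, so the quotient map is a local homeomorphism there
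and the intersections are transverse. Summation gives (\ref{det}).
\eop

In the rest of this subsection $s(M)=\infty$. Let $E$ be the space of
ends of $M$. An {\em end region} is a connected, non-compact
subsurface $U$, closed in $M$, whose boundary is one circle. Its ends
form a compact open set $U^*\subset E$, and these sets are a basis of
the topology. Let $H_U$ be the image of $H_1(U;\Z)$ in $H$. For a
subgroup $A\subset H$ define the open set
\[
O(A)=\bigcup\{U^*\mid H_U\subset A\}\subset E .
\]
Clearly $O(A\cap B)=O(A)\cap O(B)$.

Let $\cS$ be the family of subgroups $A$ such that $H/A$ is
torsion-free of rank at least $m+2$. It is closed under finite
intersections. For $A\subset B$ in $\cS$, let $\cO_{A,B}$ be the
localization of the domain $\F_2[H/A]$ at the kernel of its map to
$\F_2[H/B]$. Its residue field is the fraction field $\K_B$ of
$\F_2[H/B]$, and the tautological character $H\to\cO_{A,B}^*$ is
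regular. Let
\[
\Rad^b(A,B)\subset H_b(SP^b(M);\K_B)
\]
be the image of the radical of $\lambda$ on $H_b(SP^b(M);\cO_{A,B})$.

\begin{prop}\label{radical}
Let $1\leq b\leq m$ and $B\in\cS$. The pairing on $H_b(SP^b(M);\K_B)$
is not zero. For any family of subgroups $A_\iota\subset B$ in $\cS$,
\begin{equation}\label{span}
\sum_\iota\Rad^b(A_\iota,B)=\Rad^b(B,B)\iff\bigcup_\iota O(A_\iota)=O(B).
\end{equation}
\end{prop}

\pf{}
Exhaust $M$ by compact connected subsurfaces $K$ whose complementary
components have end regions as closures. Let $\chi$ be the
tautological character in $\cO=\cO_{A,B}$, and let $\cN$ be the radical
in $P=H_1(M;\chi)$. By duality the submodule $H_1(K;\chi)$ of $P$ is
$H^1(M,M\setminus K;\chi)$, and on it the pairing is the natural map to
$H^1(M;\chi)={\rm Hom}(H_1(M;\chi^{-1}),\cO)$. Since $H^0(M;\chi)=0$,
\[
\cN_K:=\cN\cap H_1(K;\chi)=H^0(M\setminus K;\chi).
\]
This module is free, with one generator for each complementary region
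$U$ such that $H_U\subset A$.

In particular, $\Rad^1(B,B)$ is the space of germs at infinity of flat
sections of $\K_B$. Its subspace $\Rad^1(A,B)$ is spanned by the
sections supported on end regions with $H_U\subset A$. If the sets
$O(A_\iota)$ cover $O(B)$, then by compactness of $U^*$ every germ is a
finite sum of germs from the spaces $\Rad^1(A_\iota,B)$. If they miss
an end $e\in O(B)$, then all germs in these spaces vanish near $e$,
while some germ in $\Rad^1(B,B)$ does not. This proves (\ref{span}) for
$b=1$.

Next, $\Rad^1(B,B)$ has codimension at least $m$ in
$V:=H_1(M;\K_B)$. To see this, choose $K$ so that the image of
$H_1(K;\Z)$ in $H/B$ has rank at least $m+2$. Let $\beta$ be the first
Betti number of $K$, and let $k$ be the number of complementary regions
with $H_U\subset B$. Their boundary circles span a subgroup of
$H_1(K;\Z)$ of rank at least $k-1$, so $\beta-k+1\geq m+2$. Hence
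\[
\dim H_1(K;\K_B)-k=\beta-1-k\geq m .
\]
By (\ref{det}), the pairing on $\Lambda^bV$ is not zero.

We return to $\cO_{A,B}$. The generators of $\cN_K$ remain independent
in $V=P\otimes\K_B$. Since $\cO$ is local, $P/\cN_K$ is free. So
$P/\cN$ is a direct limit of free modules, and $\Lambda^b(P/\cN)$ is
torsion-free. Over the fraction field of $\cO$, the exterior power of a
pairing with zero radical has zero radical. It follows that the
radical in $\Lambda^bP$ is the kernel $\cN\wedge\Lambda^{b-1}P$ of the
map $\Lambda^bP\to\Lambda^b(P/\cN)$. Therefore
\[
\Rad^b(A,B)=\Rad^1(A,B)\wedge\Lambda^{b-1}V .
\]
If $V_1\subset V_2$ are subspaces of codimension at least $b$ in $V$,
then $V_1\wedge\Lambda^{b-1}V=V_2\wedge\Lambda^{b-1}V$ only if
$V_1=V_2$. So (\ref{span}) reduces to the case $b=1$.
\eop

\begin{prop}\label{ends}
Let $\phi:H_1(M;\Z)\to H_1(N;\Z)$ be an isomorphism which induces an
isometry of the forms. Suppose that for all $B\in\cS$ and all families
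$A_\iota\in\cS$,
\begin{equation}\label{cover}
O(B)\subset\bigcup_\iota O(A_\iota)\iff
O(\phi B)\subset\bigcup_\iota O(\phi A_\iota).
\end{equation}
Then $M\cong N$.
\end{prop}

\pf{}
By Lemma~\ref{equiv} the surfaces have the same genus, orientability
class and number of ends, and we may assume that there are at least two
ends.

Let $U$ be an end region with $U^*\neq E$, and let $U^c$ be the closure
of its complement. By the Mayer--Vietoris sequence,
$H/H_U=H_1(U^c)/\langle\partial U\rangle$. Intersection with a proper
ray in $U^c$ starting on $\partial U$ shows that $\partial U$ is
primitive in $H_1(U^c)$. So $H/H_U$ is torsion-free and $H_1(U)\to H$ is
injective. Since $s(M)=\infty$, we get $H_U\in\cS$ for all sufficiently
small regions $U$ around any given end.

We claim that $O(H_U)=U^*$, except possibly when $E\setminus U^*$ is a
single planar end. Let $e\in O(H_U)\setminus U^*$, and let
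$U_1\subset U^c$ be an end region around $e$ with $H_{U_1}\subset H_U$.
Then $H_{U_1}\subset\langle\partial U\rangle$, so $U_1$ is a punctured
disc. If $U^c$ had another end, a proper line in $U^c$ from $e$ to that
end would cross $\partial U_1$ once and miss $U$, contrary to
$\partial U_1\in H_U$. The claim follows.

Thus the sets $O(H_U)$ are compact. If $|E|\geq3$, the sets $O(A)$,
$A\in\cS$, form a basis of $E$. If $|E|=2$, one end is not planar, and
the other end alone is a set $O(A)$. In all cases, distinct ends are
distinguished by the sets $O(A)$. The same holds for the space $E'$ of
ends of $N$. Since $E'$ is either finite or has the sets $O(\phi A)$ as
a basis, (\ref{cover}) shows that $O(\phi B)$ is compact whenever
$O(B)$ is.

Fix $e\in E$, and let $W$ be the union of all $O(\phi A)$ with
$A\in\cS$ and $e\notin O(A)$. As $U$ shrinks to $e$, the compact sets
$O(\phi H_U)\setminus W$ decrease, and they are non-empty by
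(\ref{cover}). A point $e'$ of their intersection satisfies
\[
e\in O(A)\iff e'\in O(\phi A)\qquad\mbox{for all }A\in\cS .
\]
This property determines $e'$. By symmetry $e\mapsto e'$ is a
bijection. It is a homeomorphism, because it matches two bases unless
$E$ is finite.

Finally, $e$ is planar if and only if $e\in O(A)$ for some $A\in\cS$ on
which the form vanishes. It is orientable if and only if $e\in O(A)$
for some $A\in\cS$ on which the form is alternating. Both conditions
are preserved by $\phi$, so Theorem~\ref{KR} applies.
\eop

\subsection{Recovering the group}

In this subsection we are given a homeomorphism
\[
f:SP_G(M)\times\R^r\to SP_{G'}(N)\times\R^{r'} .
\]
Put $Z=Y(M)\times\R^r$. Primes indicate the corresponding objects for
$G',N,r'$.

\begin{lema}\label{lift}
The map $f$ lifts to a homeomorphism $F:Z\to Z'$ with $FQF^{-1}=Q'$.
\end{lema}

\pf{}
Let $Z_s\subset Z$ be the set of points with non-trivial stabilizer. No
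element of $Q$ merely interchanges two blocks of size one, since it
would be represented by a transposition. So $Z_s$ is a finite union of
submanifolds of codimension at least $4$.

We first show that $Z_s/Q$ is the set of points at which $Z/Q$ is not a
manifold. Let $q\neq1$ have a maximal fixed set, and let $\Gamma$ be
the stabilizer of a generic point of this set. Every non-trivial
element of $\Gamma$ has the same fixed set as $q$, hence the same
orbits on the blocks. Thus $\Gamma$ acts freely on the normal sphere.
It also acts freely on a non-trivial orbit of $q$, so
$\Gamma=\langle q\rangle$. Near this point $Z/Q$ is the product of a
Euclidean space and the cone over a lens space of dimension at least
$3$, and its local homology has torsion. Such points are dense in
$Z_s/Q$, and the set of non-manifold points is closed. This proves our
assertion.

Hence $f$ restricts to a homeomorphism of the spaces
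$(Z\setminus Z_s)/Q$ and $(Z'\setminus Z_s')/Q'$. The fundamental group
of the first is $\Pi=\pi_1(Y)\rtimes Q$. We claim that the subgroup
$\pi_1(Y)$ can be described in terms of the abstract group $\Pi$. If
$\Pi$ is finite, then $s(M)=0$ and this subgroup is trivial. Otherwise
all factors in (\ref{Y}) have infinite fundamental groups, and
$\pi_1(Y)=\pi^k\times C$, where $\pi^k$ collects the non-abelian free
factors and $C$ the abelian ones. The subgroup $C$ consists of the
elements of $\Pi$ with finitely many conjugates. The number $k$ is the
largest rank of a free abelian subgroup of $\Pi/C$.

An element of $\pi_1(Y)$ centralizes $C$, and its centralizer in
$\Pi/C$ contains $\Z^k$. Conversely, let $\gamma\in\Pi$ have these two
properties. By the first, it does not permute the abelian factors. If
it has $l$ orbits on the free factors, then its centralizer in $\pi^k$
embeds in $\pi^l$, so the second property gives $l=k$. Hence
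$\gamma\in\pi_1(Y)$, and the claim is proved.

It follows that $f$ lifts to a homeomorphism
$Z\setminus Z_s\to Z'\setminus Z_s'$ which conjugates the deck groups.
The lift extends over $Z_s$ by the usual argument \cite{Fox}. Namely, a
small ball about $z\in Z_s$ remains connected when $Z_s$ is removed, so
it is mapped close to just one of the finitely many points over
$f(Qz)$. The same applies to the inverse.
\eop

Write $H_1(Z;\Z)=H_{(1)}\oplus\cdots\oplus H_{(n)}$, where
$H_{(i)}\cong H$ comes from the $i$-th factor in (\ref{Y}).

\begin{lema}\label{factors}
Suppose that $s(M)>b_i$ for all $i$. Then, after renumbering the blocks
of $G'$, we have $n=n'$, $b_i=b_i'$ and $Q=Q'$, and $F$ is
$Q$-equivariant. On first homology $F_*=\phi_1\oplus\cdots\oplus\phi_n$,
where $\phi_i:H_1(M;\Z)\to H_1(N;\Z)$ are isomorphisms with
$\phi_{qi}=\phi_i$ for $q\in Q$.
\end{lema}

\pf{}
Let $A\subset H_1(Z;\Z)$ be a subgroup with torsion-free quotient.
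Consider the homology of $Z$ with coefficients in the fraction field of
$\F_2[H_1(Z;\Z)/A]$. By Lemma~\ref{wedge} and the K\"unneth formula it
is non-zero, and its lowest non-zero degree is
\[
d(A)=\sum_{H_{(i)}\not\subset A}b_i .
\]
We have $s(N)\geq1$, and the non-vanishing for $A=0$ forces
$s(N)>b_j'$ for all $j$. So the same formula holds for $Z'$. The
subgroups $H_{(i)}$ are the minimal ones with $d(A)<d(0)$, and
$b_i=d(0)-d(H_{(i)})$. Therefore $F_*$ matches the summands and the
sizes of the blocks. The group $Q$ permutes the summands as it permutes
the blocks, so the rest follows from $FQF^{-1}=Q'$.
\eop

\pf{ of Theorem~\ref{group}}
By Lemma~\ref{factors}, $m=\sum b_i=m'$. Comparison of dimensions gives
$r=r'$. The group $G$ consists of all permutations which permute the
blocks as some element of $Q$ does, and similarly for $G'$. So any
permutation which maps the blocks of $G$ onto the corresponding blocks
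of $G'$ conjugates $G$ to $G'$.
\eop

\subsection{Transpositions and involutions}

From now on $G'=G$ and $r'=r$, and $F$ is the lift from
Lemma~\ref{lift}. Since $H_1(Z;\Z)=H^n$, we have $s(M)=s(N)$. The next
proposition adapts the argument of \cite{Gug}; see also \cite{CG}.

\begin{prop}\label{w2}
If $R\neq1$ and $s(M)\geq2$, then the forms of $M$ and $N$ are
isometric. If $s(M)=\infty$, then each $\phi_i$ with $b_i\geq2$ induces
an isometry.
\end{prop}

\pf{}
The centre of $\pi_1(Z)$ is $C=\bigoplus_{b_i\geq2}H_{(i)}$. For
$u,v\in C$, take a map $T^2\to Z$ sending the two generators to $u$ and
$v$. Its mod $2$ homology class $u\wedge v$ is independent of the
choice, since $H_2(Z;\F_2)\to H_2(\pi_1(Z);\F_2)$ is injective by
Theorem~\ref{skeleton}. We claim that
\begin{equation}\label{sw}
w_2(u\wedge v)+w_1(u)w_1(v)=\sum_{b_i\geq2}u_i\cdot v_i ,
\end{equation}
where $w_1,w_2$ are the Stiefel--Whitney classes of $Z$.

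Represent $u_i,v_i$ by transverse loops. Map $T^2$ to $M^m$ by letting
two points of the $i$-th block run along these loops, with the
remaining points fixed in general position. The pullback of $T(M^m)$
is a sum of bundles induced from the two circles, so its $w_2$ equals
$w_1(u)w_1(v)$. The differential of $M^m\to Y(M)$ is an isomorphism
over the torus, except at the crossings of $u_i$ with $v_i$. Near a
crossing the map has the form $(z,w)\mapsto(z+w,zw)$ in the two
relevant coordinates, and its Jacobian $z-w$ has a simple zero on the
torus. So each crossing changes $w_2$ by one. This proves (\ref{sw}).

Stiefel--Whitney classes of manifolds, compact or not, are preserved by
homeomorphisms \cite{Fad}. Hence $F_*$ preserves the right-hand side of
(\ref{sw}). If $s(M)=\infty$, we conclude by Lemma~\ref{factors}. If
$s(M)<\infty$, we see that the forms of $M$ and $N$ have the same
dimension and rank, and are both alternating or both non-alternating.
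So they are isometric.
\eop

Suppose now that $Q$ contains an involution $q$, and that
Lemma~\ref{factors} applies. Let $J$ be the set of blocks moved by $q$,
and let $I\subset J$ contain one block from each pair $\{i,qi\}$.
Given a character $\chi:H\to\cO^*$, put $\chi_i=\chi$ and
$\chi_{qi}=\chi^{-1}$ for $i\in I$. For $j\in J$ let
\[
P_j=H_{b_j}(SP^{b_j}(M);\chi_j),\qquad
P_j'=H_{b_j}(SP^{b_j}(N);\chi_j\circ\phi_j^{-1}).
\]

\begin{prop}\label{involution}
Suppose that either {\rm (i)} $\chi$ is regular, or {\rm (ii)}
$\cO=\F_2$ and $b_j=1$ for all $j\in J$. Then $F$ induces isomorphisms
$f_j:P_j\to P_j'$, compatible with change of coefficients, and there is
a unit $\varepsilon\in\cO$ such that
\begin{equation}\label{product}
\prod_{i\in I}\lambda(z_i,z_{qi})=
\varepsilon\prod_{i\in I}\lambda(f_iz_i,f_{qi}z_{qi})
\qquad\mbox{for all }z_j\in P_j .
\end{equation}
In case {\rm (ii)}, each $\phi_i$, $i\in I$, induces an isometry of the
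forms of $M$ and $N$.
\end{prop}

\pf{}
Let ${\rm pr}_j$ be the projection of $Z$ to the $j$-th factor. In case
(i), Lemma~\ref{wedge} and the K\"unneth formula show that ${\rm pr}_j$
identifies $H_{b_j}(Z;{\rm pr}_j^*\chi_j)$ with $P_j$, and similarly in
cohomology. So $F$ induces an isomorphism $f_j$, and
$F^*{\rm pr}_j^*\xi={\rm pr}_j^*f_j^*\xi$ for each cohomology class
$\xi\in{\rm Hom}(P_j',\cO)$. In case (ii) the same holds with
$f_j=\phi_j$ modulo $2$, by Lemma~\ref{factors}.

Put $\mathcal{L}=\bigotimes_{j\in J}{\rm pr}_j^*\chi_j$ and
$d=\sum_{j\in J}b_j$. Let $z\in H_d(Z;\mathcal{L})$ be the cross product
of the classes $z_j$, with points in the other factors. The projection
of $F_*z$ to $\prod_{j\in J}SP^{b_j}(N)$ lies in the top homology group
$\bigotimes_jP_j'$ of that product. Elements of this free module are
detected by cup products of classes ${\rm pr}_j^*\xi_j$. By the
previous paragraph, the projection equals $\bigotimes_jf_jz_j$.

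The fixed set $Z^q$ is a connected submanifold of codimension $d$, on
which $\mathcal{L}$ is trivial. Intersection with it is the map
\[
H_d(Z;\mathcal{L})\to H_d(Z,Z\setminus Z^q;\mathcal{L})\cong\cO .
\]
Since $Z^q$ is the preimage of a product of diagonals, this map factors
through the projection to the factors in $J$, and it sends $z$ to
$\prod_{i\in I}\lambda(z_i,z_{qi})$. The same is true for $Z'$. As
$F(Z^q)=(Z')^q$, the two maps correspond up to a unit. This is
(\ref{product}).

In case (ii), $\varepsilon=1$ and $f_i=f_{qi}=\phi_i$. If the form of
$M$ is zero, then so is the form of $N$ by (\ref{product}). Otherwise,
choose the $z_j$ so that all factors on the left, and hence on the
right, are equal to $1$. Varying only $z_i$ and $z_{qi}$, we see that
$\phi_i$ is an isometry.
\eop

\subsection{The classification}

\pf{ of Theorem~\ref{main}}
Sufficiency is Proposition~\ref{odd} in case (a). It follows from
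Proposition~\ref{standard} and Lemma~\ref{equiv} in case (b), and it is
obvious in case (c).

Conversely, suppose that $SP_G(M)\times\R^r\cong SP_G(N)\times\R^r$ for
some $r\geq0$. By Lemma~\ref{lift},
$Y(M)\times\R^r\cong Y(N)\times\R^r$. So $s(M)=s(N)$, and $M$ is
orientable if and only if $N$ is. This settles (a). It also gives
$M\cong N$ if $s(M)\leq1$, since $M$ is then a plane, an annulus or a
M\"obius band. So assume that $s(M)\geq2$.

Let $|G|$ be even. If $R\neq1$, the forms of $M$ and $N$ are isometric
by Proposition~\ref{w2}. If $R=1$, all blocks are singletons and $Q=G$
contains an involution, so the forms are isometric by
Proposition~\ref{involution}(ii). By Lemma~\ref{equiv} this settles
(b), and it gives $M\cong N$ if $M$ has finite type.

Let $[G:R]$ be even and $s(M)=\infty$. Choose an involution $q\in Q$,
and a block $i\in I$ of the largest size $b$ among those moved by $q$.
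Put $\phi=\phi_i$. This map induces an isometry, by
Proposition~\ref{w2} if $b\geq2$ and by
Proposition~\ref{involution}(ii) if $b=1$.

For $A\subset B$ in $\cS$, apply (\ref{product}) to the tautological
character in the domain $\cO_{A,B}$. None of the pairings involved is
zero, by Proposition~\ref{radical}. So $z_i$ lies in the radical if and
only if $f_iz_i$ does. Reducing to $\K_B$, we obtain an isomorphism
\[
H_b(SP^b(M);\K_B)\to H_b(SP^b(N);\K_{\phi B})
\]
which, for every $A\subset B$ in $\cS$, maps $\Rad^b(A,B)$ onto
$\Rad^b(\phi A,\phi B)$. Given any family $A_\iota\in\cS$, apply
(\ref{span}) to the subgroups $A_\iota\cap B$ and to their images under
$\phi$. This gives (\ref{cover}), and $M\cong N$ by
Proposition~\ref{ends}.

It remains to consider $r=0$ and an arbitrary $G$. The case $m=1$ is
trivial, so let $m\geq2$. A homeomorphism $SP_G(M)\cong SP_G(N)$ induces
a homeomorphism of the symmetric squares of these spaces. These squares
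are $SP_{\widetilde G}(M)$ and $SP_{\widetilde G}(N)$, where
$\widetilde G=(G\times G)\rtimes S_2\subset S_{2m}$. An element of
$\widetilde G$ outside $G\times G$ moves all $2m\geq4$ letters, so it is
not a transposition. Hence the transpositions of $\widetilde G$
generate a subgroup of even index, and $M\cong N$ by the case already
proved.
\eop

\pf{ of Corollary~\ref{examples}}
The group $S_m$, $m\geq2$, falls under (b), and a planar surface of
infinite type has infinitely many ends. The group generated by an
$m$-cycle falls under (a) if $m$ is odd, and under (b) or (c) if $m$ is
even. The group $A_m$, $m\geq4$, has even order and contains no
transposition, so it falls under (c).
\eop

\end{document}
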